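\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\Heat}{\mathsf{H}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\Haus}{\mathcal{H}}

\numberwithin{equation}{section}

\title[A short proof of the singular Weyl's laws]{A short proof of the singular Weyl's laws with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai, Honda, Pan and Wei found compact $\RCD(-1,N)$ spaces of rectifiable dimension two whose eigenvalue counting functions grow like $\lambda^{\beta/2}$, for any $\beta>2$, or like $\lambda\log\lambda$, with coefficients given by the Hausdorff measure of the singular set. We give a short proof of both results using weighted Grushin hemispheres. The power law follows by dominated convergence from two applications of the min-max principle on an interval. In the logarithmic case the Laplacian is triangular on polynomials and the counting function is a divisor sum. The examples are limits of spheres with $\Ric\ge 1$.
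\end{abstract}

\maketitle

\section{Introduction}

Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\Delta$ on a closed Riemannian $n$-manifold, and let
\[
N(\lambda)=\sharp\{i\ge 0\mid \lambda_i\le\lambda\}.
\]
By Weyl's law, $\lambda^{-n/2}N(\lambda)$ tends to a dimensional constant times the volume.

The function $N(\lambda)$ also makes sense on a compact $\RCD(K,N)$ space $(X,\dist,\meas)$, and in particular on a compact Ricci limit space. Call a point $n$-regular if the blow-ups of $X$ at that point converge to $\mathbb{R}^n$, and singular if this happens for no $n$. The rectifiable dimension is the $n$ for which $\meas$-almost every point is $n$-regular. Under an integrability condition on the measures of small balls, Weyl's law holds with this $n$, and its coefficient is computed on the regular set \cite{AHT}; see also \cite{ZZ}.

Dai, Honda, Pan and Wei \cite[Theorems 1.1 and 1.2]{DHPW} discovered that the singular set $\Sing$ can govern the asymptotics instead. The purpose of this paper is to give a simpler proof of their two theorems. We obtain them with a positive curvature bound; recall that $\RCD(1,N)$ implies $\RCD(-1,N)$.

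\begin{thm}[Theorem \ref{thm:power}]\label{thm1}
Let $\beta\in(2,\infty)$ and let $N\ge(2\beta-1)^2+1$ be an integer. Then some compact $\RCD(1,N)$ space of rectifiable dimension $2$ satisfies
\[
\lim_{\lambda\to\infty}\frac{N(\lambda)}{\lambda^{\beta/2}}=C_{\beta,N}\,\Haus^\beta(\Sing)\in(0,\infty).
\]
\end{thm}

\begin{thm}[Theorem \ref{thm:log}]\label{thm2}
Some compact $\RCD(1,10)$ space, whose Hausdorff and rectifiable dimensions are both $2$, satisfies
\[
\lim_{\lambda\to\infty}\frac{N(\lambda)}{\lambda\log\lambda}=C_{2,10}\,\Haus^2(\Sing)=\frac1{4\pi}.
\]
\end{thm}

The constants $C_{\beta,N}$ are written in \eqref{eq:C} and \eqref{eq:C2} in terms of the tangent cone at a singular point. They are canonical in the sense of \cite{DHPW}: they can be read off from the heat kernel near $\Sing$ for small time (Corollary \ref{cor:heat}). As in \cite{DHPW}, the examples are Ricci limit spaces, their regular sets are smooth weighted surfaces, and $\Sing$ has null $2$-capacity.

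\begin{rem}
The spaces we use are the weighted $\alpha$-Grushin hemispheres of Borza and Tashiro \cite{BT}, who proved that they are $\RCD$ spaces by extending an argument of Rizzi and Stefani \cite{RS}. Pan \cite{Pan} had obtained the hemisphere with $\alpha=1$ as a Ricci limit space, following the construction of Pan and Wei \cite{PanWei}. Whether this is possible for other $\alpha$ is left open in \cite[\S1]{BT}. Proposition \ref{prop:ricci} is a variant of Pan's construction that works for all $\alpha\ge1$.

On the spectral side, asymptotics of this shape for operators that degenerate at a boundary are classical; see Vulis and Solomyak \cite{VS}. The closest recent work is that of Colin de Verdi\`ere, Dietze, de Hoop and Tr\'elat \cite{CDHT}, which treats metrics with the same singularity and with the Riemannian volume as the measure. They separate variables and express the coefficient by the spectral zeta function of an operator on the half-line, as we do in \eqref{eq:C}. Their proof uses truncated heat traces, a parametrix and Karamata's theorem, and they point out Dirichlet--Neumann bracketing as an alternative. Boscain, Prandi and Seri \cite{BPS} computed the spectrum of the unweighted hemisphere with $\alpha=1$ by means of hypergeometric functions. The spectrum in Theorem \ref{thm:log} is theirs shifted by $-4$, and a similar coincidence for the half-cylinder is observed in \cite[\S4.2]{DHPW}. None of the results in this remark is assumed below.
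\end{rem}

The proof in \cite{DHPW} studies the heat kernel of a noncompact model through its dilations and the measures of its balls. The information is carried to a compact space by a covering formula for $\RCD$ heat kernels and a parametrix, and then to $N(\lambda)$ by a Tauberian theorem.

Here we count eigenvalues directly on the compact space. Let $\lambda_j(k)$ be the $j$-th eigenvalue in the $k$-th Fourier mode. The point is to fix $j$ and count the modes $k$. Rescaling shows that $\lambda_j(k)\sim\mu_j|k|^{2/\beta}$ as $|k|\to\infty$, so that $\lambda_j(k)\le\lambda$ for about $2(\lambda/\mu_j)^{\beta/2}$ values of $k$. The Poincar\'e inequality on an interval shows that there are never more than $Cj^{1-\beta}\lambda^{\beta/2}$ such values. For $\beta>2$ this bound is summable in $j$, and Theorem \ref{thm1} follows by dominated convergence. We need no error term in the first step, no sharp constant in the second, and no asymptotic formula for $\mu_j$. For $\beta=2$ we list all the eigenvalues.

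\section{Preliminaries: Eigenvalues on $\RCD(K,N)$ spaces}\label{pre}

We use the following standard facts; see \cite{EKS,GMS,CM}. A measured Gromov--Hausdorff limit of closed Riemannian $N$-manifolds with $\Ric\ge K$, equipped with their normalized volumes, is an $\RCD(K,N)$ space. Multiplying the measure by a positive constant changes neither this property nor the Laplacian. Multiplying the distance by $c>0$ multiplies $K$ and the Laplacian by $c^{-2}$.

Let $(X,\dist,\meas)$ be a compact $\RCD(K,N)$ space with $N<\infty$. The Cheeger energy $\Ch$ is the $L^2$-lower semicontinuous envelope of the functional $\int_X(\mathrm{Lip}\,u)^2d\meas$ on Lipschitz functions, where $\mathrm{Lip}\,u$ is the local slope. It is a closed quadratic form with domain $H^{1,2}(X)$, and the associated operator $-\Delta$ has discrete spectrum (see \cite{AHT}).

The \emph{min-max values} of a nonnegative quadratic form $Q$ on a dense subspace $\mathcal D$ of a Hilbert space are
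\[
\inf_{V\subset\mathcal D,\ \dim V=j+1}\ \ \max_{0\ne u\in V}\frac{Q(u)}{\|u\|^2},\qquad j=0,1,2,\dots
\]
If $Q$ is closable and its closure has discrete spectrum, these are the eigenvalues, repeated according to multiplicity \cite[\S4.5]{Davies}.

The heat kernel $\Heat$ appears only in Corollary \ref{cor:heat}, after the Weyl's laws have been proved. There we use that, for $K\ge0$,
\begin{equation}\label{eq:heat}
\int_X\Heat(x,x,t)\,d\meas=\sum_ie^{-\lambda_it},\qquad \Heat(x,x,t)\le\frac{C(N)}{\meas(B_{\sqrt t}(x))};
\end{equation}
see \cite{AHT} and \cite{JLZ}, respectively.

\section{Geometry of the Grushin hemispheres}

\subsection{Metric and singular set of $X$}
Fix $\beta\ge2$ and an integer $N\ge(2\beta-1)^2+1$, and put
\[
a=\beta-1\ge1,\qquad m=N-2\ge4a(a+1),\qquad p=\frac m2-a\ge3.
\]
Let $D$ be the closed hemisphere, with latitude $r\in[0,\pi/2]$ and longitude $\theta\in\mathbb{R}/2\pi\mathbb{Z}$. On $M=\{r>0\}$ consider
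\begin{equation}\label{eq:X}
\begin{aligned}
g&=dr^2+h(r)^2d\theta^2, & h(r)&=\frac{\cos r}{\sin^ar},\\
d\meas&=w(r)\,dr\,d\theta, & w(r)&=\sin^pr\cos r.
\end{aligned}
\end{equation}
The function $h$ is odd about $\pi/2$ and $h'(\pi/2)=-1$, so $g$ is smooth at the pole. The measure $\meas$ has the smooth positive density $\sin^{m/2}r$ with respect to $\mathrm{vol}^g$.

Let $(X,\dist)$ be the metric completion of $(M,g)$. The metric $g$ dominates the round metric. On the other hand, two points with latitudes at most $s$ and longitudes $\theta,\theta'$ are joined, by way of the parallel $\{r=s\}$, by a path of length at most $2s+h(s)|\theta-\theta'|$. Hence $X$ is $D$ with its usual topology, and in particular it is compact. We extend $\meas$ by zero to the equator.

The local model along the equator is the Grushin halfplane $Y$, the completion of $(0,\infty)\times\mathbb{R}$ with the metric $dr^2+r^{-2a}d\theta^2$ and the measure $r^pdr\,d\theta$. This is the space of \cite[\S3]{DHPW} with $2\alpha=a$ and $n=N-1$, and we use its dilations in the same way.

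\begin{lem}\label{lem:sing}
The singular set $\Sing$ of $X$ is the equator, and all other points are $2$-regular. On $\Sing$ we have $d\Haus^\beta=\kappa_\beta\,d\theta$, where $\kappa_\beta\in(0,\infty)$ depends only on $\beta$. In particular $X$ has rectifiable dimension $2$ and Hausdorff dimension $\beta$.
\end{lem}

\begin{proof}
In $Y$, a curve of length $L$ inside $\{r\le s\}$ changes $\theta$ by at most $s^aL$. Together with the paths used above, this shows that $Y$ is the closed halfplane with its usual topology and that $c=\dist_Y((0,0),(0,1))\in[1,3]$. The dilation $(r,\theta)\mapsto(tr,t^\beta\theta)$ multiplies distances by $t$, so
\[
\dist_Y((0,\theta),(0,\theta'))=c\,|\theta-\theta'|^{1/\beta}.
\]
Thus $d\Haus^\beta=\kappa_\beta\,d\theta$ on $\partial Y$, with $0<\kappa_\beta<\infty$.

Let $z$ lie on the equator; after a rotation, $z=(0,0)$. Almost shortest curves between points of $B_s(z)$ stay in $B_{3s}(z)$, and $r^ah(r)\to1$ as $r\to0$. Hence the coordinates $(r,\theta)$ identify $B_s(z)$ with a neighborhood of the origin in $Y$, with bi-Lipschitz constant tending to $1$ as $s\to0$. This gives $d\Haus^\beta=\kappa_\beta\,d\theta$ on the equator. Combined with the dilations, it also shows that the tangent cone at $z$ is $Y$, which is not homeomorphic to a Euclidean space. So $z$ is singular. The points of the smooth weighted surface $M$ are $2$-regular.
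\end{proof}

\subsection{$X$ as a Ricci limit space}

\begin{prop}\label{prop:ricci}
Up to normalization of $\meas$, the space $(X,\dist,\meas)$ is a measured Gromov--Hausdorff limit of Riemannian metrics on $\mathbb{S}^N$ with $\Ric\ge1$. In particular it is an $\RCD(1,N)$ space.
\end{prop}

\begin{proof}
For $0<\epsilon<1$ let $\rho=(\sin^2r+\epsilon^2\cos^2r)^{1/2}$, and consider
\[
g_\epsilon=dr^2+f^2g_{\mathbb{S}^m}+h_\epsilon^2\,d\theta^2,\qquad f=\Big(\frac\epsilon\rho\Big)^{1/2}\sin r,\qquad h_\epsilon=\frac{\cos r}{\rho^a}.
\]
The function $\rho$ is even about $0$ and $\pi/2$, with $\rho(0)=\epsilon$ and $\rho(\pi/2)=1$. So $g_\epsilon$ is a smooth doubly warped product metric on $\mathbb{S}^{m+2}$. The eigenvalues of its Ricci tensor are
\begin{equation}\label{eq:ric}
-m\frac{f''}f-\frac{h_\epsilon''}{h_\epsilon},\qquad
-m\frac{f'h_\epsilon'}{fh_\epsilon}-\frac{h_\epsilon''}{h_\epsilon},\qquad
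-\frac{f''}f-\frac{f'h_\epsilon'}{fh_\epsilon}+(m-1)\frac{1-f'^2}{f^2};
\end{equation}
see \cite[\S1.4.5 and \S4.2.4]{Petersen}. Put $T=\rho'/\rho$ and
\[
\xi=T\tan r=1-\epsilon^2\rho^{-2}\in[0,1],\qquad \eta=T\cot r=\rho^{-2}-1\ge0.
\]
Then $T^2=\xi\eta$ and $T'=\eta-\xi-2\xi\eta$, while $f'/f=\cot r-T/2$ and $h_\epsilon'/h_\epsilon=-\tan r-aT$. With $A=\frac12+\frac14\eta$, the bounds $\xi\le1$ and $m\ge4a(a+1)$ give
\begin{align*}
-\frac{f''}{f}&=1+\tfrac32\eta-\tfrac12\xi-\tfrac54\xi\eta\ \ge\ A,\\
-\frac{f'h_\epsilon'}{fh_\epsilon}&=1+a\eta-\tfrac12\xi-\tfrac a2\xi\eta\ \ge\ A,\\
-\frac{h_\epsilon''}{h_\epsilon}&=1+a\eta-3a\xi-a(a+2)\xi\eta\ \ge\ 1-3a-a(a+1)\eta\ \ge\ 1-mA.
\end{align*}
Also $f'=(\epsilon/\rho)^{1/2}(1-\xi/2)\cos r\in[0,1]$. Therefore each expression in \eqref{eq:ric} is at least $1$.

Let $\dist_\epsilon$ be the distance of $dr^2+h_\epsilon^2d\theta^2$ on $D$. Since $f\le\sqrt\epsilon$, the projection $(\mathbb{S}^N,g_\epsilon)\to(D,\dist_\epsilon)$ changes distances by at most $\pi\sqrt\epsilon$. The functions $h_\epsilon$ and $h$ are decreasing, so replacing $r$ by $\max\{r,\delta\}$ lengthens no curve, and it moves points by at most $\delta$. On $\{r\ge\delta\}$ we have $h_\epsilon/h\to1$ uniformly. Hence $\limsup_{\epsilon\to0}\sup|\dist_\epsilon-\dist|\le4\delta$ for every small $\delta>0$, that is, $\dist_\epsilon\to\dist$ uniformly. Finally, the volume of $g_\epsilon$ projects to a multiple of $\rho^{-m/2-a}\sin^mr\cos r\,dr\,d\theta$, and this density increases to $w$ as $\epsilon\downarrow0$.
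\end{proof}

\subsection{Sobolev space of $X$}
Let $\Omega=\{0<r<\pi/2\}$. The following lemma is the usual cut-off argument; compare \cite[\S3.2]{DHPW}.

\begin{lem}\label{lem:core}
The Cheeger energy of $X$ is the closure of $E(u)=\int_\Omega|\nabla u|_g^2\,d\meas$ on $C_c^\infty(\Omega)$. In particular $\Sing$ has null $2$-capacity.
\end{lem}

\begin{proof}
If $u$ is Lipschitz on $X$, then $\mathrm{Lip}\,u=|\nabla u|_g$ almost everywhere by Rademacher's theorem. The form $E$ is closable on Lipschitz functions, because the distributional gradient on $\Omega$ is a closed operator. So $\Ch$ is the closure of $E$ on Lipschitz functions.

Let $\chi_\delta$ be the function of $r$ that vanishes near $0$ and $\pi/2$, rises linearly to $1$ on $[\delta,2\delta]$, and falls back to $0$ linearly in $\log(\pi/2-r)$ on $[\pi/2-\delta,\pi/2-\delta^2]$. Then
\[
E(\chi_\delta)=O(\delta^{p-1})+O(|\log\delta|^{-1})\to0 .
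\]
Hence $\chi_\delta u\to u$ in $H^{1,2}(X)$ for every Lipschitz $u$. The function $\chi_\delta u$ has compact support in $\Omega$, where it can be mollified.
\end{proof}

\section{Eigenvalues and Weyl's Law of $X$}

\subsection{Eigenvalues of the Fourier modes}
Expand in Fourier series in $\theta$. By Lemma \ref{lem:core}, $\Ch$ becomes the orthogonal sum over $k\in\mathbb{Z}$ of the closures in $L^2(w\,dr)$ of
\[
Q_k(u)=\int_0^{\pi/2}\Big(u'^2+\frac{k^2}{h^2}u^2\Big)w\,dr,\qquad u\in C_c^\infty(0,\pi/2).
\]
Let $\lambda_0(k)\le\lambda_1(k)\le\cdots$ be the min-max values of $Q_k$. Then
\begin{equation}\label{eq:sum}
N(\lambda)=\sum_{j\ge0}N_j(\lambda),\qquad N_j(\lambda)=\sharp\{k\in\mathbb{Z}\mid\lambda_j(k)\le\lambda\}.
\end{equation}
Both lemmas below use the inequality
\begin{equation}\label{eq:jordan}
1/h(r)\ge\sin^ar\ge(2r/\pi)^a.
\end{equation}

\begin{lem}\label{lem:bound}
Let $j\ge1$, $k\in\mathbb{Z}$ and $n=\max\{j,|k|\}$. Then $\lambda_j(k)\ge\frac14(j^an)^{2/\beta}$.
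\end{lem}

\begin{proof}
Put $\Lambda=(j^an)^{1/\beta}$ and $\ell=\frac\pi2(j/n)^{1/\beta}\le\frac\pi2$. Cut $[0,\ell]$ into $j$ closed intervals $I$ of length $\ell/j=\pi/(2\Lambda)$, and let $r_I$ be a maximum point of $w$ on $I$. Any $(j+1)$-dimensional space of test functions contains some $u\ne0$ that vanishes at every $r_I$.

Since $w$ first increases and then decreases, we have $w\ge w(r)$ between any $r\in I$ and $r_I$. The Cauchy--Schwarz inequality gives $u(r)^2w(r)\le|I|\int_Iu'^2w$, and so
\[
\int_Iu^2w\le\frac4{\Lambda^2}\int_Iu'^2w.
\]
If $\ell<\pi/2$, then $n=|k|$, and \eqref{eq:jordan} gives $|k|/h\ge n(j/n)^{a/\beta}=\Lambda$ on $[\ell,\pi/2)$. Adding up, $Q_k(u)\ge\frac14\Lambda^2\int u^2w$.
\end{proof}

Let $\mu_0\le\mu_1\le\cdots$ be the min-max values in $L^2(x^pdx)$ of
\[
q_0(u)=\int_0^\infty(u'^2+x^{2a}u^2)\,x^pdx,\qquad u\in C_c^\infty(0,\infty).
\]
This is the energy of $Y$ at frequency one in $\theta$. Expanding $\int(u'+u/x)^2x^p\ge0$ and integrating by parts gives the Hardy inequality $\int u'^2x^p\ge(p-2)\int u^2x^{p-2}$. Since $p\ge3$ and $x^{-2}+x^{2a}\ge1$, we get $\mu_0\ge1$.

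The next lemma is an elementary form of the localization of low eigenvalues at the bottom of a potential well; compare \cite{Simon}.

\begin{lem}\label{lem:limit}
For each $j\ge0$ we have $|k|^{-2/\beta}\lambda_j(k)\to\mu_j$ as $|k|\to\infty$.
\end{lem}

\begin{proof}
Put $\epsilon=|k|^{-1/\beta}$ and substitute $r=\epsilon x$. Then $|k|^{-2/\beta}\lambda_j(k)$ is the $j$-th min-max value in $L^2(w_\epsilon dx)$ of
\[
q_\epsilon(u)=\int(u'^2+b_\epsilon^2u^2)\,w_\epsilon\,dx,\qquad b_\epsilon(x)=\frac1{\epsilon^ah(\epsilon x)},\quad w_\epsilon(x)=\frac{w(\epsilon x)}{\epsilon^p},
\]
on $C_c^\infty(0,\frac\pi{2\epsilon})$. Denote its square root by $\sigma(\epsilon)$. For fixed $R\ge2$ and small $\epsilon\ge0$, define $\sigma_R(\epsilon)$ in the same way, using only test functions in $C_c^\infty(0,2R)$. The ratios $b_\epsilon/x^a$ and $w_\epsilon/x^p$ tend to $1$ uniformly on $(0,2R)$, so $\sigma_R(\epsilon)\to\sigma_R(0)$ as $\epsilon\to0$. By the definition of $\mu_j$, we have $\sigma_R(0)\to\sqrt{\mu_j}$ as $R\to\infty$. It therefore suffices to prove
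\begin{equation}\label{eq:squeeze}
\frac{\sigma_R(\epsilon)-2/R}{1+2\sigma_R(\epsilon)/R}\le\sigma(\epsilon)\le\sigma_R(\epsilon).
\end{equation}

The second inequality is clear. For the first, take a smooth function $0\le\chi\le1$, equal to $1$ on $[0,R]$ and supported in $[0,2R)$, with $|\chi'|\le2/R$. By \eqref{eq:jordan}, $b_\epsilon(x)\ge R/2$ for $x\ge R$. Let $\tau>\sigma(\epsilon)$, and let $V$ be a $(j+1)$-dimensional space on which $q_\epsilon(u)^{1/2}\le\tau\|u\|$. For $u\in V$ the triangle inequality gives
\[
q_\epsilon(\chi u)^{1/2}\le(\tau+2/R)\|u\|,\qquad\|\chi u\|\ge(1-2\tau/R)\|u\|.
\]
Some nonzero $u\in V$ satisfies $q_\epsilon(\chi u)^{1/2}\ge\sigma_R(\epsilon)\|\chi u\|$: either $\dim\chi V=j+1$, or $\chi u=0$ for some $u\neq0$. Hence $\tau+2/R\ge\sigma_R(\epsilon)(1-2\tau/R)$. Letting $\tau\downarrow\sigma(\epsilon)$ proves \eqref{eq:squeeze}.
\end{proof}

\subsection{Weyl's Law when $\beta>2$}
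Together with Lemma \ref{lem:sing} and Proposition \ref{prop:ricci}, the following proves Theorem \ref{thm1}.

\begin{thm}\label{thm:power}
If $\beta>2$, then $\lambda^{-\beta/2}N(\lambda)\to C_{\beta,N}\Haus^\beta(\Sing)$ as $\lambda\to\infty$, where
\begin{equation}\label{eq:C}
C_{\beta,N}=\frac1{\pi\kappa_\beta}\sum_{j\ge0}\mu_j^{-\beta/2}\in(0,\infty).
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lem:limit}, $\lambda^{-\beta/2}N_j(\lambda)\to2\mu_j^{-\beta/2}\in(0,\infty)$ for each $j\ge0$. If $j\ge1$ and $\lambda_j(k)\le\lambda$, then Lemma \ref{lem:bound} gives $\max\{1,|k|\}\le j^{-a}(4\lambda)^{\beta/2}$. Hence
\[
\lambda^{-\beta/2}N_j(\lambda)\le3\cdot2^\beta j^{-a}\qquad\text{for all $j\ge1$ and $\lambda>0$.}
\]
Since $a>1$, dominated convergence in \eqref{eq:sum} yields
\[
\lim_{\lambda\to\infty}\lambda^{-\beta/2}N(\lambda)=2\sum_{j\ge0}\mu_j^{-\beta/2}<\infty .
\]
Finally, $\Haus^\beta(\Sing)=2\pi\kappa_\beta$ by Lemma \ref{lem:sing}.
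\end{proof}

\subsection{Weyl's Law when $\beta=2$}
Now take $\beta=2$ and $N=10$, so that $a=1$ and $p=3$. We use the triangularity argument familiar from orthogonal polynomials on the disc (see \cite{Koornwinder}).

\begin{thm}\label{thm:log}
For $\beta=2$ and $N=10$, the eigenvalues of $X$, with multiplicity, are the numbers $4(jl-1)$ for integers $j,l\ge1$. Consequently
\begin{equation}\label{eq:C2}
\lim_{\lambda\to\infty}\frac{N(\lambda)}{\lambda\log\lambda}=\frac14=C_{2,10}\Haus^2(\Sing),\qquad C_{2,10}=\frac1{8\pi\kappa_2},
\end{equation}
and $(X,\pi^{-1/2}\dist,\meas)$ has the properties stated in Theorem \ref{thm2}.
\end{thm}

\begin{proof}
On $\Omega$ the weighted Laplacian of \eqref{eq:X} is
\[
L=\partial_r^2+(3\cot r-\tan r)\partial_r+\tan^2r\,\partial_\theta^2,
\]
and it multiplies $e^{ik\theta}\cos^nr$ by $(n^2-k^2)\tan^2r-4n$. The function $\zeta=e^{i\theta}\cos r$ is a Lipschitz homeomorphism from $X$ onto the closed unit disc, and $\tan^2r=|\zeta|^{-2}-1$. Taking $n=j+l$ and $k=j-l$, we obtain
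\begin{equation}\label{eq:tri}
-L(\zeta^j\bar\zeta^l)=4\big((j+1)(l+1)-1\big)\zeta^j\bar\zeta^l-4jl\,\zeta^{j-1}\bar\zeta^{l-1},\qquad j,l\ge0.
\end{equation}
So if $P$ is a polynomial in $\zeta,\bar\zeta$, then $P$ is Lipschitz and $LP$ is bounded. Integrating by parts against $C_c^\infty(\Omega)$ and using Lemma \ref{lem:core}, we see that $P$ is in the domain of $\Delta$ and $\Delta P=LP$.

By \eqref{eq:tri}, the self-adjoint operator $-\Delta$ preserves the polynomials of degree at most $d$, for each $d$, and its matrix on the monomials is triangular. Polynomials are dense in $L^2(X,\meas)$ by the Stone--Weierstrass theorem. Hence the diagonal entries in \eqref{eq:tri} form the entire spectrum. With $x=1+\lambda/4$,
\[
N(\lambda)=\sum_{1\le j\le x}\Big\lfloor\frac xj\Big\rfloor=x\log x+O(x),
\]
which gives \eqref{eq:C2}.

Multiplying the distance by $\pi^{-1/2}$ replaces $N(\lambda)$ by $N(\lambda/\pi)$ and $\Haus^2$ by $\Haus^2/\pi$, so the limit becomes $1/(4\pi)$. The rescaled space is $\RCD(\pi,10)$ by Proposition \ref{prop:ricci}, and both of its dimensions equal $2$ by Lemma \ref{lem:sing}.
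\end{proof}

\subsection{Heat Kernel of $X$}
We finish by recovering the description of the constants by the heat kernel given in \cite[\S4.4]{DHPW}. Let $\Phi(\lambda)=\lambda^{\beta/2}$ in the setting of Theorem \ref{thm:power}, and let $\Phi(\lambda)=\lambda\log\lambda$ in that of Theorem \ref{thm:log}.

\begin{cor}\label{cor:heat}
As $t\to0^+$,
\[
\frac{\Heat(x,x,t)}{\Phi(1/t)}\,d\meas(x)\to\Gamma\Big(1+\frac\beta2\Big)\,C_{\beta,N}\,1_\Sing\,d\Haus^\beta\quad\text{weakly.}
\]
\end{cor}

\begin{proof}
By \eqref{eq:heat}, the measure on the left has total mass
\[
\int_0^\infty e^{-s}\,\frac{N(s/t)}{\Phi(1/t)}\,ds .
\]
By Theorems \ref{thm:power} and \ref{thm:log}, the quotient tends to $s^{\beta/2}C_{\beta,N}\Haus^\beta(\Sing)$, and it is $O((1+s)^\beta)$ uniformly for $t\le1/2$. So the total mass tends to $\Gamma(1+\beta/2)C_{\beta,N}\Haus^\beta(\Sing)$.

On a compact subset of the smooth weighted surface $M$, the bound in \eqref{eq:heat} gives $\Heat(x,x,t)=O(1/t)=o(\Phi(1/t))$. Hence every weak limit point is supported on the circle $\Sing$. It is also invariant under rotations, because $\Heat(x,x,t)$ and $\meas$ are. It is therefore a multiple of $1_\Sing\,d\Haus^\beta=\kappa_\beta\,d\theta$, and the total mass determines the multiple.
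\end{proof}

\end{document}
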